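\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathbb G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\da}{\dashrightarrow}

\begin{document}

\title[Quadro-quadric transformations via linear algebra]
{Quadro-quadric special birational transformations via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alzati and Sierra bounded from below the secant defect of the image of a special birational transformation $\Phi:\p^r\da Z\neq\p^r$ of type $(2,2)$. They showed that in the extremal case the base locus is a rational normal scroll or a hyperplane section of a Severi variety. We give a short proof of the whole theorem, based on the bilinear map that polarizes $\Phi$. It uses no classification of Fano manifolds, conic-connected manifolds or Severi varieties.
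\end{abstract}
\maketitle

\section{Introduction}

A birational map $\Phi:\p^r\da Z$ onto a complex prime Fano manifold is called \emph{special} when its base scheme $X$ is smooth and irreducible. It is \emph{quadro-quadric}, or of type $(2,2)$, when both $\Phi$ and $\Phi^{-1}$ are given by linear systems of degree two. We write $n$ for the dimension of $X$ and $\delta$ for its secant defect.

For $Z=\p^r$, Ein and Shepherd-Barron proved that the base locus of a special quadro-quadric map is a Severi variety \cite[Theorem 2.6]{e-sb}. Two kinds of examples with $Z\neq\p^r$ are known. Semple's maps \cite{semple} have a rational normal scroll as base locus and a Grassmannian of lines as image. The restrictions of the maps of \cite{e-sb} to general hyperplanes have a smooth quadric as image. Alzati and Sierra \cite{a-s} proved that $\delta(Z)\geq 3\delta+4$ whenever $Z\neq\p^r$, and that equality characterizes these two situations (see Theorem \ref{thm:main}).

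Their proof studies the variety of lines through a general point of $Z$. They bound its index by counting planes in $Z$, which requires deforming rational quartics and elliptic sextics in $X$. They then combine the classification of conic-connected manifolds \cite{i-r}, Zak's bound on the secant defect \cite{zak}, Russo's divisibility theorem \cite{russo}, and the classifications of Fujita and Mukai. For $n=15$ they reconstruct the hyperplane section of the $E_6$-variety by a separate argument. The case where $Z$ is a quadric was found independently by Staglian\`o \cite{stagliano}, who also argues dimension by dimension. Li's extension to hypersurfaces and certain complete intersections \cite{li} relies on that case.

The proof given here needs none of these steps. The inequality and the classification use only elementary birational geometry, Terracini's lemma, the trisecant lemma and the description of varieties of minimal degree. One standard formula from \cite{russo} translates the equality into the LQEL property. No result of \cite{a-s}, \cite{stagliano} or \cite{li} is used.

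The strategy is to write $\Phi$ as $v\mapsto v^2$ for a symmetric bilinear product. A general line meets the secant variety of $X$ in three points. These give three eigenspaces of one linear operator, and their independence yields the inequality (Proposition \ref{prop:line}). If equality holds, a dimension count at four general points of $X$ shows that a certain projection sends $X$ into the Segre variety $\p^1\times\p^{s-1}$, where $s=n-2\delta$ (Lemma \ref{lem:four}). For $s\geq2$ this forces $\delta=0$ and $\deg X=n+3$ (Proposition \ref{prop:scroll}). For $s=1$, an explicit linear map identifies $X$ with a hyperplane section of the base scheme of $\Phi^{-1}$, and this scheme is seen to satisfy the definition of a Severi variety (Proposition \ref{prop:severi}). That linear map is adapted from Chaput's proof that Severi varieties are homogeneous \cite[\S2]{chaput}.

\section{Preliminaries and first results}

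We work over $\C$. For an irreducible projective variety $M$, let $\widehat M$ be its affine cone, $SM$ its secant variety, and $\delta(M):=2\dim M+1-\dim SM$. We often use the same letter for a nonzero vector and the corresponding point. A smooth nonlinear $M$ is an \emph{LQEL-manifold} if two general points of $M$ lie on a $\delta(M)$-dimensional quadric contained in $M$. A \emph{Severi variety} is a smooth nondegenerate $M\subset\p^{3m+2}$ of dimension $2m$ with $SM\neq\p^{3m+2}$.

We quote the following facts.
\begin{enumerate}
\item[(F1)] (Terracini's lemma) The tangent spaces to $\widehat M$ at two general points span a space of dimension $\dim SM+1$. Equivalently, they meet in dimension $\delta(M)$.
\item[(F2)] (Trisecant lemma) If $M$ is nondegenerate of codimension at least $2$, the projection from a general point of $M$ maps $M$ birationally onto a variety of degree $\deg M-1$.
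\item[(F3)] (Del Pezzo--Bertini, see \cite{e-h}) A smooth nondegenerate $M$ of codimension $c\geq4$ and degree $c+1$ is a rational normal scroll. Its ideal is generated by the $2\times2$ minors of a $2\times(c+1)$ matrix of linear forms.
\item[(F4)] (\cite[Theorem 2.1(5)]{russo}) An LQEL-manifold $M$ with $\delta(M)>0$ contains a conic $C$ with $-K_M\cdot C=\dim M+\delta(M)$.
\end{enumerate}

Throughout, $\Phi:\p^r=\p(V)\da Z\subset\p(U)$ is a special birational transformation of type $(2,2)$. Thus $Z$ is smooth and nondegenerate, and $\OO_Z(1)$ generates $\operatorname{Pic}(Z)$. The map $\Phi$ is given by quadrics whose base scheme $X$ is smooth and irreducible. Its inverse is given by some $G\in H^0(Z,\OO_Z(2))\otimes V$. Neither linear system has a fixed component. Let $Y\subset Z$ be the zero set of $G$, and put
\[
n:=\dim X,\qquad \delta:=\delta(X),\qquad k:=\delta+1 .
\]

Let $\sigma:W\to\p^r$ be the blow-up of $X$, let $E$ be its exceptional divisor, and let $H:=\sigma^*\OO(1)$. The birational morphism $\tau:=\Phi\circ\sigma$ satisfies $\tau^*\OO_Z(1)=2H-E$, so
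\begin{equation}\label{eq:sections}
H^0(Z,\OO_Z(1))=H^0(\p^r,\I_X(2)).
\end{equation}
Replacing $Z$ by its linearly normal embedding changes neither $X$, nor $\delta(Z)$, nor the LQEL property (cf.\ \cite[Proposition 1.3]{russo}). We always take $Z$ in this embedding.

Write $\Phi(v)=v^2$, where $(v,w)\mapsto vw$ is a symmetric bilinear map $V\times V\to U$. For subspaces $A,A'\subset V$, let $AA'\subset U$ be the span of the products of their elements. The differential of $v\mapsto v^2$ at $v$ is $w\mapsto 2vw$. Since $X$ is the base scheme, the tangent space to $\widehat X$ at $x\neq0$ is
\[
T_x=\{v\in V: xv=0\}.
\]

The next proposition is known: see \cite[Proposition 2.3]{e-sb} for $Z=\p^r$ and \cite[\S2]{a-s} in general. We include a proof.

\begin{proposition}\label{prop:sec}
With the above notation:
\begin{enumerate}
\item[(i)] $SX$ is an irreducible cubic hypersurface singular along $X$, and $G(v^2)=N(v)v$ for an equation $N$ of $SX$. In particular, $X$ is nondegenerate and $r=2n+2-\delta$.
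\item[(ii)] $\Phi$ is an open immersion off $SX$. So if $N(p)\neq0$, multiplication by $p$ is an isomorphism from $V$ onto the tangent space $pV$ to $\widehat Z$ at $p^2$.
\item[(iii)] Every smooth point $u$ of $SX$ lies in a subspace $P_u\subset V$ of dimension $k+1$ such that $P_uP_u=\C u^2$ and $\p(P_u)$ contains all the secant lines of $X$ through $u$.
\item[(iv)] $Y$ is irreducible of codimension $k+1$ in $Z$.
\item[(v)] $-K_Z=\OO_Z(i)$, where $2i=r+1+3k$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $Z$ is smooth and the Picard numbers of $W$ and $Z$ differ by one, the exceptional locus of $\tau$ is a prime divisor $D$. The linear system defined by $G$ pulls back to $|H|+mD$ for some $m\geq0$. Hence $mD=3H-2E$ in $\operatorname{Pic}(W)$, which forces $m=1$. It follows that $Y=\tau(D)$, that $S:=\sigma(D)$ is an irreducible cubic singular along $X$, and that $G(v^2)=N(v)v$ for an equation $N$ of $S$. Moreover $\Phi$ is an open immersion off $S$, and $SX\subset S$ by B\'ezout's theorem.

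Let $h\geq2$ be the codimension of $Y$ in $Z$, and let $u$ be a smooth point of $S$. Regard $G$ as a map $\widehat Z\setminus\{0\}\to V$, and let $P_u$ be the image of $dG_{u^2}$. It depends only on the point $\Phi(u)\in Y$, and $\dim P_u\leq h$ because $G$ vanishes on $\widehat Y$. Differentiating $G(v^2)=N(v)v$ at $u$ gives
\[
2\,dG_{u^2}(uw)=dN_u(w)\,u\qquad(w\in V),
\]
so $u\in P_u$. For the same reason $\p(P_u)$ contains the whole fibre of $\Phi:S_{\rm reg}\to Y$ through $u$. This fibre has dimension at least $h-1$, so it is dense in $\p(P_u)$. Therefore $\dim P_u=h$ and $P_uP_u=\C u^2$.

In particular, $X\cap\p(P_u)$ is a quadric hypersurface of $\p(P_u)$ not containing $u$. So every line of $\p(P_u)$ through $u$ is secant or tangent to $X$, and $S=SX$. Conversely, a secant line through $u$ lies in $S$ and is contracted by $\Phi$, so it lies in $\p(P_u)$. For general $u$ the secant lines through $u$ form a family of dimension $\delta$, whence $h=\delta+2$. This proves (i)--(iv).

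Finally, write $K_W=\tau^*K_Z+aD$, that is,
\[
-(r+1)H+(r-n-1)E=-i(2H-E)+a(3H-2E).
\]
Comparing coefficients gives $a=2n+3-r=k$ and $2i=r+1+3k$.
\end{proof}

\subsection{The linear space attached to a general line}

Let $L\subset V$ be a general $2$-dimensional subspace. The line $\p(L)$ meets $SX$ in three distinct smooth points $u_1,u_2,u_3$. Put $P_i:=P_{u_i}$ and
\[
A=A(L):=P_1+P_2+P_3\supset L .
\]

\begin{proposition}\label{prop:line}
Assume $Z\neq\p^r$. Then $\delta(Z)\geq 3k+1$ and $\dim A=3k+2$. If $\delta(Z)=3k+1$, then moreover:
\begin{enumerate}
\item[(i)] $AA=LA$, and this space has dimension $3k+3$;
\item[(ii)] $\dim(LV/AA)=2\dim(V/A)$;
\item[(iii)] $A$ contains every subspace $A'\supset L$ with $\dim A'A'\leq\dim A'+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be spanned by general vectors $p,q$, and write $u_i=p-t_iq$ with the $t_i$ distinct and nonzero. By (F1), $\delta(Z)=\dim(pV\cap qV)$. Since $Z$ is not linear,
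\begin{equation}\label{eq:nonlinear}
p^2\notin qV\qquad\text{and}\qquad q^2\notin pV.
\end{equation}

Let $K_i:=\{v\in P_i: u_iv=0\}$. As $u_iP_i=\C u_i^2\neq0$, we have $P_i=\C u_i\oplus K_i$ and $\dim K_i=k$. Put $K:=K_1+K_2+K_3$, so that $A=L+K$. For $v\in K_i$ we have $pv=t_i\,qv$. Hence $B:=pK=qK$, and multiplication by $p$ followed by the inverse of multiplication by $q$ is an endomorphism of $K$ acting on $K_i$ as the scalar $t_i$. The sum of the $K_i$ is therefore direct, and $\dim B=3k$.

If $pq$ belonged to $B=qK$, we would get $p\in K$ and $p^2\in pK\subset qV$, against \eqref{eq:nonlinear}. So
\begin{equation}\label{eq:inclusion}
B\oplus\C\,pq\subset pV\cap qV,
\end{equation}
which proves $\delta(Z)\geq3k+1$. By \eqref{eq:nonlinear} and \eqref{eq:inclusion} the sums
\[
qA=B\oplus\C\,pq\oplus\C q^2,\qquad LA=B\oplus\C\,pq\oplus\C q^2\oplus\C p^2
\]
are direct. Hence $\dim A=3k+2$, $\dim LA=3k+3$, and $u_iu_j\notin B$.

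Now assume $\delta(Z)=3k+1$, so that \eqref{eq:inclusion} is an equality and $LV=pV+qV$ has dimension $2(r+1)-(3k+1)$. Let $\Theta_i$ be the tangent space to $\widehat Z$ at $u_i^2$. As $Z$ is smooth, $\Theta_i$ is the limit of the spaces $wV$ as a general $w\in L$ tends to $u_i$. Since $B=wK\subset wV\subset LV$, we get
\[
B\subset\Theta_i\subset LV .
\]
For general $v\in P_i$, the square $v^2$ is a nonzero multiple of $u_i^2$, so $vV\subset\Theta_i$. Thus $P_iV\subset\Theta_i$. For $i\neq j$ we have $LV=u_iV+u_jV$, so $\Theta_i+\Theta_j=LV$ and $\dim(\Theta_i\cap\Theta_j)=3k+1$. Consequently
\[
P_iP_j\subset\Theta_i\cap\Theta_j=B\oplus\C\,u_iu_j\subset LA .
\]
Also $P_iP_i=\C u_i^2\subset LA$. This proves (i), and (ii) follows by subtracting dimensions.

In (iii), the hypothesis and \eqref{eq:nonlinear} give $A'A'=pA'\oplus\C q^2$. Hence $qA'\subset(pV\cap qV)+\C q^2=qA$, and so $A'\subset A$.
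\end{proof}

\section{The extremal case}

We can now state the result to be proved.

\begin{theorem}[Alzati--Sierra \cite{a-s}]\label{thm:main}
Let $\Phi:\p^r\da Z\neq\p^r$ be a special birational transformation of type $(2,2)$. Then $\delta(Z)\geq3\delta+4$, and the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\delta(Z)=3\delta+4$;
\item[(b)] $Z$ is an LQEL-manifold;
\item[(c)] either $X\subset\p^{2n+2}$ is a rational normal scroll of degree $n+3$ and $Z=\g(1,n+2)$, or $X\subset\p^r$ is a hyperplane section of a Severi variety and $Z\subset\p^{r+1}$ is a quadric.
\end{enumerate}
\end{theorem}

The main point is that (a) implies (c). Until the end of the proof of Proposition \ref{prop:severi} we assume $Z\neq\p^r$ and $\delta(Z)=3\delta+4=3k+1$. Put
\[
s:=n-2\delta,\qquad\text{so that}\qquad \dim V=3k+2s .
\]
Since $\dim A(L)=3k+2$, we have $s\geq1$.

\subsection{Four general points of $X$}

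Let $x_1,\dots,x_4\in\widehat X$ be general, and put $T_i:=T_{x_i}$. By (F1) each $T_i+T_j$ with $i\neq j$ is a hyperplane. As $X$ is nondegenerate,
\begin{equation}\label{eq:span}
V=(T_i+T_j)\oplus\C x_l\qquad\text{for distinct } i,j,l.
\end{equation}
In particular the sum map $\widehat X^3\to V$ is dominant, so $N(x_1+x_2+x_3)\neq0$.

The product restricts to a scalar-valued bilinear form on $P_{ij}:=P_{x_i+x_j}$, with $x_i^2=x_j^2=0$ and $x_ix_j\neq0$. Taking the orthogonal complement of $x_i$ and $x_j$, we get
\[
P_{ij}=\C x_i\oplus\C x_j\oplus V_{ij},\qquad V_{ij}\subset T_i\cap T_j,\qquad \dim V_{ij}=\delta .
\]
Let $J:=P_{12}+P_{13}+P_{23}$, and denote images in $V/J$ by a bar.

\begin{lemma}\label{lem:three}
We have $\dim J=3k$. There is an identification $V/J=\C^2\otimes R$, with $\dim R=s$, under which $\overline{T_i}=e_i\otimes R$ for $i=1,2,3$. Here $e_1,e_2$ is a basis of $\C^2$ and $e_3=e_1+e_2$.
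\end{lemma}

\begin{proof}
Suppose that $c_1x_1+c_2x_2+c_3x_3+v_{12}+v_{13}+v_{23}=0$ with $v_{ij}\in V_{ij}$. Reducing modulo $T_1+T_2$ gives $c_3=0$ by \eqref{eq:span}, and likewise $c_1=c_2=0$. Then each $v_{ij}$ lies in $T_1\cap T_2\cap T_3$. So it is killed by $x_1+x_2+x_3$, and it vanishes by Proposition \ref{prop:sec}(ii). Hence $\dim J=3+3\delta=3k$ and $\dim V/J=2s$.

For $\{i,j,l\}=\{1,2,3\}$, the space $T_i\cap J$ contains $\C x_i\oplus V_{ij}\oplus V_{il}$, so $\dim\overline{T_i}\leq n-2\delta=s$. On the other hand $\overline{T_i}+\overline{T_j}=V/J$ by \eqref{eq:span}. Thus the three spaces $\overline{T_i}$ are pairwise complementary. So $\overline{T_3}$ is the graph of an isomorphism $\overline{T_1}\to\overline{T_2}$, which gives the identification.
\end{proof}

The space $J$ and this identification do not involve $x_4$. The next lemma brings in the fourth point.

\begin{lemma}\label{lem:four}
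Let $L:=\langle x_1+x_2,\,x_3+x_4\rangle$ and $A:=A(L)$. Then:
\begin{enumerate}
\item[(i)] $A$ contains $J$ and $x_4$;
\item[(ii)] the map $\mu:\bigoplus_{i=1}^4V/(A+T_i)\to U/AA$, $(v_i)\mapsto\sum x_iv_i$, is injective;
\item[(iii)] $A/J=\C^2\otimes\rho$ for some nonzero $\rho\in R$.
\end{enumerate}
In particular, the projection from $\p(J)$ maps $X$ into the Segre variety $\p^1\times\p(R)$.
\end{lemma}

\begin{proof}
The line $\p(L)$ joins two general points of the cubic $SX$, so it is a general line. The same holds for the spaces $L'$ given by the other two pairings of $x_1,\dots,x_4$. Now $A\supset P_{12}+P_{34}$ contains every $x_i$, and hence contains $L'$. Proposition \ref{prop:line}(i) and (iii) give $A\subset A(L')$, so $A=A(L')$ by dimension. Therefore $A$ contains every $P_{ij}$, which proves (i).

Put $d_i:=\dim V/(A+T_i)$. By \eqref{eq:span}, $T_i$ and $T_j$ together span $V/A$, so
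\[
d_i+d_j\leq\dim V/A=2s-2\qquad(i\neq j).
\]
The map $\mu$ is well defined because $x_i\in A$ and $x_iT_i=0$. Its source has dimension $\sum d_i\leq 4s-4$. Its image contains $LV/AA$, which has dimension $4s-4$ by Proposition \ref{prop:line}(ii). Hence $\mu$ is injective and $d_i+d_j=2s-2$ for all $i\neq j$. This proves (ii), and shows that $d_i=s-1$ for all $i$.

It follows that the $2$-dimensional space $A/J$ meets $e_i\otimes R$ in a line $\C\,e_i\otimes\rho_i$ for $i=1,2,3$. Then $(e_1+e_2)\otimes\rho_3$ is a combination of $e_1\otimes\rho_1$ and $e_2\otimes\rho_2$. So the $\rho_i$ are proportional, which proves (iii). In particular, the image $\overline{x_4}$ of a general point of $\widehat X$ is a decomposable tensor.
\end{proof}

\begin{remark}
For $\delta=0$, the space $\p(A)$ is the $\p^4$ that is obtained in \cite{a-s} from a fibre of the tangential projection of $Z$. The decomposition of $J$ is modelled on the Peirce decomposition of a Jordan algebra of rank three; see \cite{p-r} for the relation between these algebras and quadro-quadric Cremona maps.
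\end{remark}

\subsection{Proof of the main result}

We treat the cases $s\geq2$ and $s=1$ in turn.

\begin{proposition}\label{prop:scroll}
If $s\geq2$, then $\delta=0$, the variety $X\subset\p^{2n+2}$ is a rational normal scroll of degree $n+3$, and $Z=\g(1,n+2)$.
\end{proposition}

\begin{proof}
Fix $x_1,x_2,x_3$ and let $x_4$ vary in a dense open subset of $\widehat X$. The point $\rho\in\p(R)$ of Lemma \ref{lem:four} is the second factor of $\overline{x_4}$, so it describes an irreducible set $\Gamma$. Since $X$ is nondegenerate, $\Gamma$ spans $\p(R)$. As $s\geq2$, it has more than one point.

Let $J':=x_1J+x_2J+x_3J$. This space is spanned by the three vectors $x_ix_j$ and the three spaces $x_iV_{jl}$, where $\{i,j,l\}=\{1,2,3\}$. It contains $(x_1+x_2+x_3)J$, so $\dim J'=3k$. For $i\leq3$, identify $V/(J+T_i)=(\C^2/\C e_i)\otimes R$ with $R$, and consider
\[
f:\C^3\otimes R=\bigoplus_{i=1}^3V/(J+T_i)\longrightarrow U/J',\qquad (v_i)\mapsto\sum x_iv_i .
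\]
This map does not depend on $x_4$. By Lemma \ref{lem:four}(ii) and (iii), for each $x_4$ we have
\[
f^{-1}(AA/J')=\C^3\otimes\rho .
\]
Using two distinct points of $\Gamma$ we see that $f$ is injective, and we regard it as an inclusion. Since $\dim AA/J'=3$, we then have
\begin{equation}\label{eq:AA}
A/J=\C^2\otimes\rho,\qquad AA/J'=\C^3\otimes\rho .
\end{equation}
So the spaces $AA$ intersect in $J'$, and therefore $JJ=J'$. As $\Phi$ is injective off $SX$ and $\p(J)\not\subset SX$, it maps $\p(J)$ dominantly to $\p(J')$. Hence $\p(J')\subset Z$.

We now compute the tangent spaces to $Z$ along $\p(J')$. Multiplication by $p\in J$ induces a map $V/J\to U/J'$. By \eqref{eq:AA}, it sends $\C^2\otimes\rho$ into $\C^3\otimes\rho$ for every $\rho\in\Gamma$. Since $\Gamma$ spans $\p(R)$, this map is a $3\times2$ matrix of endomorphisms of $R$, each having every point of $\Gamma$ as an eigenvector. Being irreducible, $\Gamma$ lies in a single eigenspace of each entry, so the entries are scalars. If $N(p)\neq0$, it follows that $pJ=J'$ and
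\[
pV/J'=\Pi_p\otimes R
\]
for a $2$-dimensional subspace $\Pi_p\subset\C^3$. The subspace $\Pi_p$ is not constant, because the spaces $pV/J'$ span $JV/J'\supset\C^3\otimes R$.

Thus the Gauss map of the smooth variety $Z$ restricts to a nonconstant morphism on $\p(J')=\p^{3\delta+2}$ whose image has dimension at most $2$. A nonconstant morphism from a projective space is finite, so $\delta=0$.

Now $s=n$, $r=2n+2$ and $J=\langle x_1,x_2,x_3\rangle$. The projection of $X$ from $\p(J)$ is a succession of three projections from general points of varieties of codimension $n+2$, $n+1$ and $n\geq2$. By (F2) its image has dimension $n$ and degree $\deg X-3$. By Lemma \ref{lem:four} this image is the Segre variety $\p^1\times\p^{n-1}$, which has degree $n$. So $\deg X=n+3$, and $X$ is a rational normal scroll by (F3). Moreover $\Phi$ is given by the $2\times2$ minors of a $2\times(n+3)$ matrix. Hence $Z\subset\g(1,n+2)$, and equality holds because both have dimension $2n+2$.
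\end{proof}

\begin{proposition}\label{prop:severi}
If $s=1$, then $Z\subset\p^{r+1}$ is a quadric, $Y\subset\p^{r+1}$ is a Severi variety, and $X$ is projectively equivalent to a hyperplane section of $Y$.
\end{proposition}

\begin{proof}
Here $A=V$, $r=3k+1$ and $n=2k-1$. So $U=AA$ has dimension $r+2$, and $Z$ is a hypersurface. Its index is $r$ by Proposition \ref{prop:sec}(v), so it is a smooth quadric $\{Q=0\}$. Lift $G$ to a quadratic map $U\to V$, and let $\mathcal Y\subset\p(U)$ be the scheme defined by $Q$ and the $r+1$ components of $G$. Its support $Y$ is irreducible of dimension $2k=n+1$, by Proposition \ref{prop:sec}(iv).

For any $p\in V$ with $N(p)\neq0$, define (cf.\ \cite[\S2]{chaput})
\[
\phi_p:V\longrightarrow pV,\qquad \phi_p(v):=dN_p(v)\,p^2-2N(p)\,pv .
\]
The endomorphism $v\mapsto dN_p(v)p-2N(p)v$ of $V$ acts as $N(p)$ on $\C p$ and as $-2N(p)$ on $\ker dN_p$. So $\phi_p$ is an isomorphism onto the hyperplane $pV\subset U$. We claim that
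\begin{equation}\label{eq:section}
\phi_p(X)=\mathcal Y\cap\p(pV)\qquad\text{as schemes.}
\end{equation}

Let $x\in\widehat X$ be general, so that $a:=dN_p(x)\neq0$. Since the cubic $N$ is singular at $x$, we have $N(p+tx)=N(p)+ta$. Hence $u:=p-a^{-1}N(p)x$ satisfies $N(u)=0$ and $\phi_p(x)=a\,u^2$. Now $G(u^2)=N(u)u=0$ and $Q(u^2)=0$. So the $r+2$ equations of $\mathcal Y$ pull back under $\phi_p$ to elements of $H^0(\I_X(2))$.

These pull-backs are linearly independent. Indeed, suppose that $\lambda\circ G+cQ$ vanishes on $pV$, where $\lambda\in V^*$ and $c\in\C$. Then it is a product of two linear forms on $U$. Evaluating at $v^2$, we find that $\lambda(v)N(v)$ is a product of two quadratic forms. As $N$ is an irreducible cubic, $\lambda=0$. Then $c=0$, because $Q$ is irreducible. By \eqref{eq:sections} the pull-backs therefore form a basis of $H^0(\I_X(2))$, so they define the scheme $X$. This proves \eqref{eq:section}.

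Let $y\in Y$ be any point. The hyperplane $pV$ is the orthogonal of $p^2$ with respect to $Q$, so the condition $y\in pV$ is a single quadratic equation in $p$. Its zero set is not contained in the irreducible cubic $SX$, so we can satisfy it with $N(p)\neq0$. By \eqref{eq:section}, a hyperplane section of $\mathcal Y$ through $y$ is then smooth of dimension $n$. Hence the Zariski tangent space of $\mathcal Y$ at $y$ has dimension at most $n+1$. Thus $\mathcal Y=Y$ is smooth. It is nondegenerate, since $\phi_p(X)$ spans a hyperplane that does not contain $Y$.

It remains to check that $SY\neq\p(U)$, for which we argue as in \cite[Corollary 3.10]{li}. Let $z=\Phi(p)$ with $N(p)\neq0$, so that $z\notin Y$. A secant or tangent line of $Y$ through $z$ would meet the quadric $Z$ in length at least $3$, so it would lie in $Z$. It would then be contracted by $G$, which is impossible because $\Phi^{-1}$ is a local isomorphism at $z$. So $z\notin SY$, and the $2k$-dimensional variety $Y\subset\p^{3k+2}$ is a Severi variety.
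\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality is in Proposition \ref{prop:line}. Propositions \ref{prop:scroll} and \ref{prop:severi} show that (a) implies (c). Smooth quadrics and Grassmannians of lines are LQEL-manifolds (see \cite[Example 2.5]{russo} for the latter), so (c) implies (b). Finally, if (b) holds, then (F4) and Proposition \ref{prop:sec}(v) give $r+\delta(Z)=2i=r+1+3k$, which is (a).
\end{proof}

\end{document}
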